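\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\N}{{\cal N}}
\newcommand{\Ext}{{\cal E}}
\newcommand{\Int}{{\cal I}}

\title{Counting states under the Bekenstein bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the generalized Bekenstein bound, $S\leq\pi Ma$, as a limit on
the number of states in relativistic quantum field theory.  Here $e^S$
counts orthogonal states of energy at most $M$ which resemble the
vacuum outside a slab of width $a$ and can be told apart inside it.
Localization is only required to hold with fidelity $0.97$.  The bound
has no additive correction and no dependence on species number,
couplings, or transverse size.  It is also sharp: in three or more
spacetime dimensions, every theory saturates it to leading order in a
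wide slab.  If the lightest state is an isolated massive particle, the
largest entropy falls short of $\pi Ma$ by an amount of exact order
$(Ma)^{1/3}$.
\end{abstract}

\section{Introduction}

According to Bekenstein~\cite{Bek81}, a weakly gravitating system of
energy $M$ that fits in a sphere of radius $R$ has entropy at most
$2\pi MR$.  Bousso~\cite{Bou03} obtained from the generalized covariant
entropy bound the stronger inequality
\begin{equation}
S\leq\pi Ma,
\label{eq-gbb}
\end{equation}
in which $a$ is the width of any slab containing the
system.\footnote{We work in Minkowski space without gravity, in units
$\hbar=c=k_{\rm B}=1$.}

In Ref.~\cite{Bou04}, Bousso proposed to read Eq.~(\ref{eq-gbb})
microcanonically: $S=\log\N$, where $\N$ is the number of bound states
with energy eigenvalue at most $M$ and width at most $a$.  The evidence
was a model of confinement, in which known counterexamples acquire
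enough extra energy to obey the bound.  The width of a quantum state
was not given a precise definition.  Marolf and Roiban~\cite{MarRoi04}
then showed that the proposal, taken literally, fails in theories with
massless particles or many species (see also Ref.~\cite{Bou04b}).

Later progress came from changing the left hand side.  Building on
Ref.~\cite{MMR04}, Casini~\cite{Cas08} bounded the vacuum-subtracted
entropy of a region by its modular energy.  Related inequalities were
obtained for strips~\cite{BlaCas13}, for light-sheets~\cite{BCFM14},
for chiral intervals~\cite{BraWan26}, and for
communication~\cite{Bou17,HayWan23}.  The results closest to ours are
those of Longo~\cite{Lon24} and of Hollands and Longo~\cite{HolLon25}
(see also Ref.~\cite{HLM26}).  Under suitable finiteness conditions,
they bound the relative entropy with respect to the vacuum inside the
slab by the same quantity outside:
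\begin{equation}
S_{\rm rel}^{\rm in}\leq\pi a\langle H\rangle+S_{\rm rel}^{\rm out}.
\label{eq-hl}
\end{equation}

Equation~(\ref{eq-hl}) does say something about counting.  If $e^S$
states can be identified inside the slab with error probability $p$,
the inequalities of Holevo and Fano give $(1-p)S\leq\pi a\langle
H\rangle+S_{\rm rel}^{\rm out}+\log2$, with the right hand side
averaged over the states.  But this is not Eq.~(\ref{eq-gbb}).  The
error $p$ changes the coefficient, and $S_{\rm rel}^{\rm out}$ can be
large even when the exterior is very close to the vacuum in trace
distance.  Nor can one simply demand exact localization, because no
state of bounded energy other than the vacuum is exactly localized.

Here we return to the counting problem, with a sharp energy cutoff.  To
$\N$ orthogonal states of energy at most $M$ we assign a localization
fidelity $F$, defined in Sec.~\ref{sec-define}.  It is close to one
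precisely when the states, on average, look like the vacuum outside the
slab and can be identified by a measurement inside.  We find that in
any theory, for all $M$ and $a$,
\begin{equation}
F\geq0.97\quad\Longrightarrow\quad S\leq\pi Ma.
\label{eq-main}
\end{equation}
This follows from a single inequality, derived in
Sec.~\ref{sec-derive} and evaluated in Sec.~\ref{sec-evaluate}.  Its
starting point is the modular estimate of Buchholz, D'Antoni and
Longo~\cite{BDL90,BDL07}, which also underlies Ref.~\cite{Lon24}.  That
estimate alone would leave a positive correction of order $(Ma)^{1/3}$.
The new ingredient is an uncertainty relation between the boost
generator and the energy cutoff, which reverses the sign of the
correction.  We also show that relaxing $F$ to any fixed positive value
gains at most $O((Ma)^{1/3})$ in entropy.

In Sec.~\ref{sec-saturate}, we prove that these results are sharp.  In
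every theory in three or more spacetime dimensions, free or
interacting, the largest $S$ is asymptotic to $\pi Ma$ as $a\to\infty$.
If the lightest state is an isolated massive particle, the power
$(Ma)^{1/3}$ is optimal as well.

In Sec.~\ref{sec-challenges}, we go back to the Casimir, species, and
transverse problems of Ref.~\cite{Bou04}, and we show that the
requirement of interior readability cannot simply be omitted.  In
Sec.~\ref{sec-conclusions}, we apply the bound to bound states and
collect the results.

\section{States, localization, and entropy}
\label{sec-define}

This section lists our assumptions and defines the fidelity $F$.

We consider a nontrivial quantum field theory in $d\geq2$ spacetime
dimensions, with coordinates $(t,x,{\bf z})$, described by local von
Neumann algebras of bounded observables~\cite{Haag}.  We assume
locality, Poincar\'e covariance, positive energy, and a unique vacuum
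$\Omega$ with the Reeh--Schlieder and cluster properties.  By the
latter we mean that spacelike translations converge weakly to
$|\Omega\rangle\langle\Omega|$ at large distance.  Let $H$ be the
Hamiltonian, $P$ the momentum along $x$, and $B$ the generator of
boosts along $x$ (formally, $B=\int x\,T_{00}$).  Then
\begin{equation}
H_s\equiv e^{isB}He^{-isB}=H\cosh s-P\sinh s,\qquad
P_s\equiv e^{isB}Pe^{-isB}=P\cosh s-H\sinh s.
\label{eq-boost}
\end{equation}

The slab is $|x|<R\equiv a/2$ at $t=0$.  Its exterior consists of the
two wedges $\pm x>R+|t|$.  Let $\Ext$ be the algebra generated by the
observables in both wedges, and let $\Int$ be its commutant.  By
locality, $\Int$ contains every observable in the slab.  The boosts
that preserve the two faces of the slab are generated by
\begin{equation}
B_\pm=\pm e^{\pm iRP}Be^{\mp iRP},
\end{equation}
formally $B_\pm=RH\pm B$.  Our last assumption is the
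Bisognano--Wichmann property, established for Wightman fields in
Ref.~\cite{BisWic}.  It states that the commutant of the algebra of the
wedge $\mp x>R+|t|$ has modular operator $e^{-2\pi B_\pm}$.  Since
$\Int$ lies in both commutants,
\begin{equation}
\|e^{-\pi B_\pm}V\Omega\|=\|V^\dagger\Omega\|
\qquad\mbox{for all }V\in\Int.
\label{eq-bw}
\end{equation}

Let $\psi_1,\dots,\psi_\N$ be orthonormal vectors in the spectral
subspace $H\leq M$, and set $S=\log\N$.  We define their {\em
localization fidelity\/} by
\begin{equation}
\sqrt F=\max\left\{\frac1\N\Big|\sum_i\langle\psi_i|V_i\Omega\rangle\Big|
\;:\;V_i\in\Int,\ \ \sum_iV_iV_i^\dagger\leq1\right\}.
\label{eq-f}
\end{equation}
The maximum is attained, by weak compactness, and it depends only on
the subspace spanned by the $\psi_i$.  We write $S_F(M,a)$ for the
largest $S$ that can be reached with fidelity at least $F$.

This definition has two operational readings.  Both rest on Uhlmann's
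theorem for von Neumann algebras~\cite{Fid}: the square root of the
fidelity of two unit vectors $\Psi,\Psi'$, regarded as states on an
algebra, is the maximum of $|\langle\Psi|X\Psi'\rangle|$ over
contractions $X$ in the commutant.  This maximum is at least $1-D$,
where $D$ is the trace distance (half the norm distance) of the two
states.

First, entangle the system with a register, forming
$\N^{-1/2}\sum_i\psi_i\otimes|i\rangle$.  Compare this state, on the
exterior and the register together, with the product of the vacuum and
a maximally mixed register.  Purify the latter with a second register,
and put the second register in the state $|1\rangle$ in the former.  A
contraction $X$ in the commutant is then a matrix with entries in
$\Int$, and only its first row $(V_1,\dots,V_\N)$ contributes to the
overlap.  The first rows of contractions are exactly those allowed in
Eq.~(\ref{eq-f}).  Hence $F$ is the fidelity of the two states.  It
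measures how well the exterior is both empty and uncorrelated with the
register, which is the familiar decoupling criterion of quantum error
correction~\cite{SchWes02}.

Second, one can dispense with the register.  Let $\delta_i$ be the
trace distance between $\psi_i$ and $\Omega$ on $\Ext$.  Let
$E_i\in\Int$, with $E_i\geq0$ and $\sum_iE_i\leq1$, describe a
measurement in the slab, with error probabilities
$p_i=1-\langle\psi_i|E_i\psi_i\rangle$.  We claim that
\begin{equation}
\sqrt F\geq1-2(\bar\delta+\bar p),
\label{eq-classical}
\end{equation}
where a bar denotes the average over $i$.  Indeed, there are
contractions $v_i\in\Int$ with
$\langle\psi_i|v_i\Omega\rangle\geq1-\delta_i$, so that
$\|v_i\Omega-\psi_i\|^2\leq2\delta_i$.  The operators $V_i=E_iv_i$ are
allowed in Eq.~(\ref{eq-f}), and
\begin{equation}
{\rm Re}\langle\psi_i|V_i\Omega\rangle
=\langle\psi_i|v_i\Omega\rangle-p_i
-{\rm Re}\langle(1-E_i)\psi_i|v_i\Omega-\psi_i\rangle
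\geq1-\delta_i-p_i-\sqrt{2p_i\delta_i}.
\end{equation}
This proves Eq.~(\ref{eq-classical}).  In particular,
$\bar\delta+\bar p\leq1/150$ is enough for $F\geq0.97$.  Conversely,
take the optimal $V_i$ in Eq.~(\ref{eq-f}).  The measurement
$E_i=V_iV_i^\dagger$ succeeds with average probability at least $F$.
Since each $V_i$ is a contraction, the average exterior fidelity of the
$\psi_i$ with the vacuum is also at least $F$.

Exact agreement with the vacuum outside a region is the strict
localization of Knight and Licht~\cite{KniLic}.  It was used in
connection with entropy bounds by Olum~\cite{Olu96} and
Page~\cite{Pag00}.  With a sharp energy cutoff, some tolerance is
unavoidable, as we will see in Sec.~\ref{sec-rotation}.

\section{Fidelity of states with bounded energy}
\label{sec-derive}

In this section we show that for every angle $0<y<\pi/2$,
\begin{equation}
F\leq e^{-yS/\pi}\int_{-\infty}^\infty ds\,k(s)
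\exp\left(\frac{Ma\tan y}{\cosh s}\right),\qquad
k(s)\equiv\frac{1}{4y\cosh(\pi s/4y)}.
\label{eq-master}
\end{equation}
The kernel $k$ has unit integral.  The proof uses only
Eq.~(\ref{eq-boost}), Eq.~(\ref{eq-bw}), and the spectrum condition.
It therefore applies also if $\Ext$ includes fermionic or globally
charged fields.

\subsection{Entropy requires boost energy}

Let $V_i$ be the optimal operators in Eq.~(\ref{eq-f}), and put
$\xi_i=V_i\Omega$.  Then $\|\xi_i\|\leq1$, and Eq.~(\ref{eq-bw}) gives
\begin{equation}
\frac1\N\sum_i\|e^{-\pi B_\pm}\xi_i\|^2
=\frac1\N\sum_i\langle\Omega|V_iV_i^\dagger\Omega\rangle\leq e^{-S}.
\end{equation}
The average of the spectral measures of $B_\pm$ in the vectors $\xi_i$
has total weight at most one.  H\"older's inequality for this measure
yields
\begin{equation}
\frac1\N\sum_i\|e^{-yB_\pm}\xi_i\|^2\leq e^{-yS/\pi}.
\label{eq-holder}
\end{equation}

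The $\xi_i$ are exactly localized but need not have finite energy,
whereas the $\psi_i$ have bounded energy but are not exactly localized.
We must show that they cannot overlap well when $S$ is large.

\subsection{Combining the two faces}
\label{sec-rotation}

Set $\tau=R\tan y$.  We claim that if $\xi$ is in the domain of
$e^{-yB_\pm}$, then $e^{-\tau H}\xi$ is in the domain of $e^{\mp yB}$,
and
\begin{equation}
\|e^{\mp yB}e^{-\tau H}\xi\|=\|e^{-yB_\pm}\xi\|.
\label{eq-rotation}
\end{equation}
It suffices to treat the upper sign; the lower one follows from
$(B,P)\to(-B,-P)$.  For real $s$, Eq.~(\ref{eq-boost}) implies
\begin{equation}
e^{isB}e^{-\tau H}\xi=T(s)\,e^{isB_+}\xi,\qquad
T(s)=\exp\left[-\tau H_s+iR(P_s-P)\right].
\label{eq-t}
\end{equation}
The exponent is a function of the commuting operators $H$ and $P$.  At
$s=s_1+is_2$ its real part is
\begin{equation}
-R\,(\tan y\cos s_2-\sin s_2)\,H_{s_1},
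\end{equation}
which is nonpositive for $0\leq s_2\leq y$ and vanishes at $s_2=y$.
Thus $T(s)$ is a contraction on this strip, strongly continuous and
analytic in the interior, and $T(iy)$ is unitary.  The right hand side
of Eq.~(\ref{eq-t}) therefore has a bounded analytic continuation to
the strip.  By the spectral theorem, $e^{-\tau H}\xi$ is then in the
domain of $e^{-yB}$, and setting $s=iy$ gives
Eq.~(\ref{eq-rotation}).\footnote{It follows that the only vectors
$V\Omega$, $V\in\Int$, of bounded energy are multiples of the vacuum.
For such a vector, $\langle\chi|e^{isB}e^{-\tau H}V\Omega\rangle$ is
real analytic in $s$.  If $H+P$ or $H-P$ is bounded away from zero on
$\chi$, this function vanishes for large $s$ of one sign, and hence at
$s=0$.  These $\chi$ span the orthogonal complement of $\Omega$.}

Averaging Eq.~(\ref{eq-holder}) over the two signs, we obtain
\begin{equation}
\frac1\N\sum_i\big\|(\cosh2yB)^{1/2}\,e^{-\tau H}\xi_i\big\|^2
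\leq e^{-yS/\pi}.
\label{eq-cosh}
\end{equation}
The continuation just performed is essentially that of
Refs.~\cite{BDL90,BDL07}; see also the appendix of Ref.~\cite{Lon24}.
There it leads to the inequality $e^{-2\tau H}\leq\Delta^{y/\pi}$ for
the modular operator $\Delta$ of the slab, which amounts to replacing
$\cosh2yB$ by $1$.  We keep this factor.

Define $w(E)=e^{\tau E}$ for $E\leq M$, and $w(E)=0$ otherwise.
Because $\psi_i$ has energy at most $M$, we have
$\langle\psi_i|\xi_i\rangle=\langle w(H)\psi_i|e^{-\tau
H}\xi_i\rangle$.  The Cauchy--Schwarz inequality and
Eq.~(\ref{eq-cosh}) now give
\begin{equation}
F\leq e^{-yS/\pi}\,\Big\|w(H)\frac{1}{\cosh2yB}\,w(H)\Big\|.
\label{eq-norm}
\end{equation}

\subsection{Boosts and the energy cutoff}

The weight $w(H)$ favors energies just below $M$, while $1/\cosh2yB$
favors states that are nearly boost invariant.  A state cannot be both,
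since boosts change the energy.  To quantify this, we use the Fourier
representation
\begin{equation}
\frac{1}{\cosh2yB}=\int ds\,k(s)\,e^{isB}.
\end{equation}
All the $H_s$ commute, so that
$w(H)e^{isB}w(H)=w(H_s)e^{isB}w(H_{-s})$.  Hence, for any $\chi$,
\begin{equation}
|\langle\chi|w(H)e^{isB}w(H)\chi\rangle|
\leq\tfrac12\|w(H_s)\chi\|^2+\tfrac12\|w(H_{-s})\chi\|^2.
\end{equation}
Since $k$ is even and positive, the norm in Eq.~(\ref{eq-norm}) is at
most
\begin{equation}
\sup_{p_0\geq|p_1|}\int ds\,k(s)\,w(E_s)^2,\qquad
E_s\equiv p_0\cosh s-p_1\sinh s.
\label{eq-sup}
\end{equation}

For $0<u<1$, let $I_u$ be the set of rapidities $s$ for which
$uM<E_s\leq M$.  Its measure obeys
\begin{equation}
|I_u|\leq2\,{\rm arccosh}(1/u).
\label{eq-measure}
\end{equation}
To see this for timelike $(p_0,p_1)$, write $E_s=m\cosh(s-s_0)$.  If
$m\geq uM$, the set is empty or lies in $\cosh(s-s_0)\leq1/u$.  If
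$m<uM$, it consists of two intervals of length ${\rm arccosh}(M/m)-{\rm
arccosh}(uM/m)$.  This length is at most ${\rm arccosh}(1/u)$, because
$\cosh(s+s')\geq\cosh s\cosh s'$ for $s,s'\geq0$.  For null momentum,
$|I_u|=\log(1/u)$, and for zero momentum $I_u$ is empty.

Now $k$ decreases with $|s|$.  By Eq.~(\ref{eq-measure}), its integral
over $I_u$ is at most its integral over the centered interval
$1/\cosh s>u$.  With $b\equiv2\tau M=Ma\tan y$, we have
\begin{equation}
w(E_s)^2\leq1+\int_0^1du\;b\,e^{bu}\,{\bf 1}_{I_u}(s).
\end{equation}
Integrating against $k$ and replacing each $I_u$ by the centered
interval, we find that Eq.~(\ref{eq-sup}) is at most $\int
ds\,k(s)\,e^{b/\cosh s}$.  This proves Eq.~(\ref{eq-master}).

\section{Entropy at fixed fidelity}
\label{sec-evaluate}

We now choose the angle $y$.  With $\mu\equiv Ma$,
Eq.~(\ref{eq-master}) reads
\begin{equation}
F\leq e^{-y(S-\pi\mu)/\pi}J(\mu,y),\qquad
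J(\mu,y)\equiv e^{-\mu y}\int ds\,k(s)\,e^{b/\cosh s}.
\label{eq-j}
\end{equation}
Our task is to make $J$ smaller than one.  For $y\leq\pi/4$, we have
$\cosh(\pi s/4y)\geq\cosh s$, and the substitution $1/\cosh s=\cos\phi$
gives
\begin{equation}
J(\mu,y)\leq\frac{e^{-\mu y}}{2y}\int_0^{\pi/2}d\phi\,e^{b\cos\phi},
\label{eq-jphi}
\end{equation}
with equality at $y=\pi/4$.

\subsection{Large systems}

Let $\mu\geq\mu_1\equiv2/(4-\pi)\approx2.3299$.  Choose $y$ such that
\begin{equation}
\mu(\tan y-y)=\tfrac12.
\label{eq-y}
\end{equation}
Then $y\leq\pi/4$, with equality at $\mu=\mu_1$.  Substitute
$v=2\sin(\phi/2)$ in Eq.~(\ref{eq-jphi}).  By convexity,
$(1-v^2/4)^{-1/2}\leq1+0.21\,v^2$ for $v^2\leq2$.  Extending the
resulting Gaussian integral to infinity, we find
\begin{equation}
J\leq\left(\frac{\pi e}{8y^2b}\right)^{1/2}
\left(1+\frac{0.21}{b}\right).
\end{equation}
Equation~(\ref{eq-y}) gives $1/b=2(1-y\cot y)$, a power series in $y^2$
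with positive coefficients and no constant term.  Hence both $b$ and
$y^2b$ are smallest at $y=\pi/4$, where $b=\mu_1$ and $y^2b>1.437$.
Therefore
\begin{equation}
J<0.8619\times1.0902<0.94.
\label{eq-large}
\end{equation}

By Eq.~(\ref{eq-j}), $S\leq\pi\mu-(\pi/y)\log(F/0.94)$.  Since $\tan
y-y\geq y^3/3$, we have $1/y\geq(2\mu/3)^{1/3}$.  Using
$\pi(2/3)^{1/3}\log(97/94)>0.08$, we conclude that
\begin{equation}
F\geq0.97\quad\Longrightarrow\quad S\leq\pi Ma-0.08\,(Ma)^{1/3}
\qquad(Ma\geq2.33).
\label{eq-deficit}
\end{equation}

\subsection{Small systems}

Let $\mu_0\equiv(\log2)/\pi\approx0.220636$, the value at which the
bound first permits two states.  For $\mu_0\leq\mu\leq\mu_1$ we take
$y=\pi/4$, so that
\begin{equation}
J=\frac2\pi\int_0^{\pi/2}d\phi\;e^{\mu(\cos\phi-\pi/4)}.
\end{equation}
This is convex in $\mu$, so it suffices to examine the endpoints.  At
$\mu_1$, Eq.~(\ref{eq-large}) applies.  At $\mu_0$, Taylor's theorem
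gives
\begin{equation}
J\leq2^{-1/4}\left(1+\frac{2\mu_0}{\pi}+\frac{\mu_0^2}{4}
+\frac{2\mu_0^3}{9\pi}+\frac{\mu_0^4\,e^{\mu_0}}{64}\right)
<0.8409\times1.1535<0.97.
\end{equation}
Thus, for every $\mu\geq\mu_0$, there is an angle with $J<0.97$.

Suppose now that $S>\pi Ma$.  Then $\N\geq2$.  Raise the cutoff $M$
until $\pi Ma=S$, which affects neither the states nor their fidelity.
Then $\mu\geq\mu_0$, and Eq.~(\ref{eq-j}) gives $F\leq J<0.97$.  This
proves Eq.~(\ref{eq-main}) for all $M$ and $a$.

\subsection{Poorly localized systems}

One might hope to exceed the bound substantially by accepting a low
fidelity.  This is not possible.  Replacing $\cosh s$ by $1$ in
Eq.~(\ref{eq-master}) gives
\begin{equation}
F\leq\exp\left(Ma\tan y-\frac{yS}{\pi}\right).
\label{eq-converse}
\end{equation}
(This step needs only the estimate of Refs.~\cite{BDL90,BDL07}, without
our refinement.)  If $S=(1+\kappa^2)\,\pi Ma$ with $\kappa>0$, the
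choice $\tan y=\kappa$ yields
\begin{equation}
F\leq\exp\left\{-Ma\left[(1+\kappa^2)\arctan\kappa-\kappa\right]\right\}.
\end{equation}
The square bracket is positive, so any fixed fractional excess makes
the fidelity exponentially small in $Ma$.  Alternatively, take
$y=(Ma)^{-1/3}$ and use $\tan y\leq y+0.6\,y^3$ for $y\leq1$.  For
every $F>0$, this gives
\begin{equation}
S\leq\pi Ma+\pi\left(0.6+\log\frac1F\right)(Ma)^{1/3}\qquad(Ma\geq1).
\label{eq-anyf}
\end{equation}

\section{Saturation of the bound}
\label{sec-saturate}

In this section we take $d\geq3$.  Let $m_0\geq0$ be the bottom of the
mass spectrum on the orthogonal complement of the vacuum.  Fix $M>m_0$
and $0<F<1$.  We will show that in every theory,
\begin{equation}
\lim_{a\to\infty}\frac{S_F(M,a)}{\pi Ma}=1.
\label{eq-limit}
\end{equation}
If $m_0>0$ is an isolated eigenvalue of the mass operator, we will show
in addition that
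\begin{equation}
S_F(M,a)\geq\pi Ma-C\,(Ma)^{1/3}
\label{eq-lower}
\end{equation}
for large $a$.  Throughout, $C$ and $C'$ denote positive constants that
are independent of $a$ and may change from line to line.

The construction has two parts.  From one operator which creates an
excitation much more readily than it destroys one, we obtain many
localized states.  Then we build such an operator by smearing in time.

\subsection{Many states from one operator}
\label{sec-many}

Let $\Pi$ project onto $H\leq M$.  Let $A\in\Int$ be a norm limit of
local operators, with $\langle\Omega|A\Omega\rangle=0$ and
\begin{equation}
\|A\Omega\|^2=1,\qquad\|A^\dagger\Omega\|^2=q,\qquad
\|(1-\Pi)A\Omega\|^2=\epsilon<1.
\end{equation}
We claim that for any $\N$ and any $\delta>0$, there are $\N$
orthonormal states of energy at most $M$ with
\begin{equation}
\sqrt F\geq\sqrt{1-\epsilon}-\tfrac12\sqrt{(\N+1)q}-\delta.
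\label{eq-many}
\end{equation}
In particular, if $\epsilon$ is below a constant depending only on $F$,
then
\begin{equation}
S_F(M,a)\geq\log(1/q)-C.
\label{eq-logq}
\end{equation}

Take $n\N$ translates $A_{i\nu}$ of $A$ in a transverse direction, with
$1\leq i\leq\N$ and $1\leq\nu\leq n$.  They all lie in $\Int$.  Define
\begin{equation}
b_i=n^{-1/2}\sum_\nu A_{i\nu}.
\end{equation}
We send the translates to infinity, one after another, and then let
$n\to\infty$.  In the first limit, by locality and clustering, vacuum
expectation values factorize over distinct translates.  In the second,
only pairings survive in a four-point function, as in the quantum
central limit theorem~\cite{GVV89}.  Thus
\begin{equation}
\langle b_i^\dagger b_j\rangle\to\delta_{ij},\qquad
\langle b_i^\dagger b_jb_j^\dagger b_i\rangle\to
q+\delta_{ij}\left(1+|\langle AA\rangle|^2\right).
\end{equation}
Let $G$ be the operator-valued matrix $G_{ij}=b_i^\dagger b_j$.  Since
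$|\langle AA\rangle|^2\leq q$, we find
\begin{equation}
\frac1\N\sum_i\big\langle[(G-1)^2]_{ii}\big\rangle\to
\N q+|\langle AA\rangle|^2\leq(\N+1)q.
\label{eq-gram}
\end{equation}

Regard ${\bf b}=(b_1,\dots,b_\N)$ as a row, so that $G={\bf
b}^\dagger{\bf b}$.  Define the row ${\bf V}={\bf b}\,\varphi(G)$,
where $\varphi(g)=\min(1,g^{-1/2})$.  Its entries lie in $\Int$, and
${\bf V}^\dagger{\bf V}=\min(G,1)\leq1$.  Hence
$\sum_iV_iV_i^\dagger\leq1$, as required in Eq.~(\ref{eq-f}).
Moreover,
\begin{equation}
({\bf V}-{\bf b})^\dagger({\bf V}-{\bf b})=G\,[1-\varphi(G)]^2
\leq\tfrac14(G-1)^2.
\end{equation}
By Eq.~(\ref{eq-gram}), the root mean square of
$\|V_i\Omega-b_i\Omega\|$ is at most $\frac12\sqrt{(\N+1)q}$ in the
limit.

Finally, $\Pi$ commutes with translations, so clustering gives
$\langle b_i\Omega|\Pi\,b_j\Omega\rangle\to(1-\epsilon)\delta_{ij}$.
Let the $\psi_i$ be obtained by orthonormalizing the vectors
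$\Pi\,b_i\Omega$.  Then
$\langle\psi_i|b_i\Omega\rangle\to\sqrt{1-\epsilon}$.  Taking $n$ and
the separations large but finite proves Eq.~(\ref{eq-many}).

\subsection{Smearing in time}

Given $0<m\leq\omega_*$ and a duration $\ell$, define
\begin{equation}
\lambda=\tfrac12(m+\omega_*)\,\ell,\qquad\eta=\lambda^{1/3}/\ell.
\end{equation}
For $\lambda\geq1$ we will construct a bounded function $f(t)$,
supported in $|t|\leq\ell$, whose transform $\hat f(\omega)=\int
dt\,f(t)e^{i\omega t}$ obeys
\begin{align}
|\hat f(\omega)|&\geq\tfrac12
&&\mbox{for }|\omega-\omega_*|\leq\eta,\label{eq-peak}\\
|\hat f(\omega)|&\leq C\eta/|\omega-\omega_*|
&&\mbox{for all real }\omega,\label{eq-tail}\\
|\hat f(\omega)|&\leq\exp(-\pi\lambda+C\lambda^{1/3})
&&\mbox{for }\omega\leq-m.\label{eq-neg}
\end{align}
Here $C$ is a numerical constant.

Let $\gamma(u)$ be $(\sin u/u)^6$, normalized to unit integral.  Let
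$\sigma=\alpha\lambda^{-1/3}$, with a small number $\alpha$ to be fixed
shortly.  We set
\begin{equation}
\hat f(\omega)=\int_{-\infty}^\infty\frac{dv}{\sigma}\,
\frac{\gamma(v/\sigma)}{\cosh^2v}\,e^{i\Phi},\qquad
\Phi=(\omega+m)\,\ell\tanh v-2\lambda v.
\end{equation}
The substitution $t=\ell\tanh v$ shows that $f$ has the required
support.  The phase can also be written as
\begin{equation}
\Phi=(\omega-\omega_*)\,\ell\tanh v+2\lambda(\tanh v-v).
\label{eq-phase}
\end{equation}

For $|\omega-\omega_*|\leq\eta$ and $v=\sigma u$, we have
$|\Phi|\leq\alpha|u|+\frac23\alpha^3|u|^3$ and
$1-1/\cosh^2v\leq\alpha^2u^2$.  The first three absolute moments of
$\gamma$ are finite, so we can fix $\alpha$ such that $|\hat
f-1|\leq\frac12$.  This is Eq.~(\ref{eq-peak}).

Next, integrate by parts once, using the first term in
Eq.~(\ref{eq-phase}).  This gives
\begin{equation}
|\hat f(\omega)|\leq\frac{1}{\sigma\ell\,|\omega-\omega_*|}
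\int du\left(|\gamma'(u)|+2\alpha^3u^2\gamma(u)\right),
\end{equation}
which is Eq.~(\ref{eq-tail}), since $1/(\sigma\ell)=\eta/\alpha$.

For $\omega\leq-m$, shift the contour to ${\rm Im}\,v=-\beta$, with
$\beta=\pi/2-1/\lambda$.  No singularity is crossed, and the integrand
decays exponentially at both ends.  On the new contour, ${\rm
Im}\tanh v\leq0$, so that $|e^{i\Phi}|\leq
e^{-2\lambda\beta}=e^{2-\pi\lambda}$.  Also
$|\gamma(v/\sigma)|\leq Ce^{3\pi/\sigma}$, because $|\sin u/u|\leq
e^{|{\rm Im}\,u|}$.  Finally, $|\cosh v|^2\geq({\rm
Re}\,v)^2+\cos^2\beta$, so the integral of $1/|\cosh v|^2$ is at most
$\pi/\cos\beta\leq C\lambda$.  Together these prove Eq.~(\ref{eq-neg}).

\subsection{General theories}
\label{sec-general}

The smearing suppresses $A^\dagger\Omega$ only if all available
energies exceed $m$.  We arrange this by supplying transverse momentum
${\bf k}$.  Write $m_\perp=(m_0^2+{\bf k}^2)^{1/2}$, and let $m_0<m<M$.

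Let $O$ be a self-adjoint observable localized in a double cone of
fixed radius $r$ about the origin.  Let $h({\bf z})$ have a smooth,
even, compactly supported Fourier transform with $0\leq\hat h\leq1$,
which vanishes for $m_\perp<m$.  With $\ell=R-r$, define
\begin{equation}
A=Z^{-1/2}\int dt\,d^{d-2}z\;f(t)\,h({\bf z})\,O(t,0,{\bf z}).
\end{equation}
This operator lies in $\Int$, and it is a norm limit of local
operators.  Its vacuum expectation value vanishes because $\hat
h(0)=0$.

Let $\rho$ be the spectral measure of $H$ in the vector $\hat h({\bf
k})\,O\Omega$.  It is supported in $\omega\geq m$, and its total weight
is at most $\|O\Omega\|^2$.  Normalizing $A\Omega$, we have
\begin{equation}
Z=\int d\rho\,|\hat f(\omega)|^2,\qquad
q=\frac1Z\int d\rho\,|\hat f(-\omega)|^2,\qquad
\epsilon=\frac1Z\int_{\omega>M}d\rho\,|\hat f(\omega)|^2.
\end{equation}
Write $\rho_*$ for the weight of $[\omega_*-\eta,\omega_*+\eta]$.
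Equations~(\ref{eq-peak})--(\ref{eq-neg}) give
\begin{equation}
q\leq\frac{C}{\rho_*}\,e^{-2\pi\lambda+C\lambda^{1/3}},\qquad
\epsilon\leq\frac{C\eta^2}{\rho_*}\int_{\omega>M}
\frac{d\rho}{(\omega-\omega_*)^2}.
\label{eq-qe}
\end{equation}

To prove Eq.~(\ref{eq-limit}), hold $m$ fixed.  The energy-momentum
spectrum is Lorentz invariant, so it meets the open set
$\{m_\perp>m,\ \omega<M\}$.  By the Reeh--Schlieder property, we can
choose $O$ and $h$, independent of $a$, such that $\rho$ gives nonzero
weight to $[m,M)$.  The derivative of a finite measure with respect to
Lebesgue measure is positive or infinite almost everywhere with respect
to that measure.  Hence there is a point $\omega_*\in[m,M)$ at which
$\rho_*\geq C'\eta$ for all small $\eta$.

Now let $a\to\infty$, so that $\eta\sim a^{-2/3}\to0$.
Equation~(\ref{eq-qe}) gives $\epsilon\leq C\eta\to0$.  Since
$2\pi\lambda\geq\pi m(a-2r)$, it also gives $\log(1/q)\geq\pi
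ma-Ca^{1/3}$.  By Eq.~(\ref{eq-logq}), the lower limit of $S_F/\pi Ma$
is at least $m/M$, and $m$ can be taken as close to $M$ as we like.
Together with Eq.~(\ref{eq-anyf}), this proves Eq.~(\ref{eq-limit}).

\subsection{Theories with a massive particle}

Suppose now that $m_0>0$ is an isolated mass eigenvalue.  Choose $O$
such that $O\Omega$ has a nonzero one-particle component.  Averaging
$O$ over a small neighborhood of the identity in the Lorentz group,
with a smooth weight, makes the one-particle wave function continuous.
After a fixed Lorentz transformation, we may assume that it is nonzero
at a point of the mass shell with $p_1=0$ and $m_\perp=M$.

This time we let $m$ approach $M$.  For a fixed number $L\geq1$, set
\begin{equation}
m=\omega_*=M-L\,(M\ell)^{1/3}/\ell,
\end{equation}
so that $M-m\geq L\eta$.  Choose $\hat h=1$ for $m+\eta/4\leq
m_\perp\leq m+\eta/2$.  The one-particle states in this shell with
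$p_1^2\leq m\eta$ have energy at most $m+\eta$.  They fill a momentum
volume of order $\eta^{3/2}$, part of which, still of this order, lies
where the wave function is bounded below.  Hence
\begin{equation}
\rho_*\geq C'\eta^{3/2},\qquad\mbox{while}\qquad
\rho([m,m+u])\leq Cu^{3/2}\quad\mbox{for all }u>0.
\end{equation}
For the upper bound, note that the rest of the spectrum begins a fixed
distance above $m$.  For small $u$, only one-particle states with
$m\leq m_\perp\leq m+u$ and $p_1^2\leq(m+u)^2-m^2$ contribute, and
their wave function is bounded.  For larger $u$, the total weight is
bounded.  These constants are independent of $L$ once $a$ is large.

An integration by parts in Eq.~(\ref{eq-qe}) now gives
\begin{equation}
\epsilon\leq C\eta^{1/2}\int_{L\eta}^\infty du\,u^{-3/2}
\leq CL^{-1/2}.
\end{equation}
We fix $L$ large enough for Eq.~(\ref{eq-logq}) to apply.  Since
\begin{equation}
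2\pi\lambda=\pi Ma-2\pi Mr-2\pi L\,(M\ell)^{1/3},
\end{equation}
Eq.~(\ref{eq-qe}) gives $\log(1/q)\geq\pi Ma-C(Ma)^{1/3}$.  This proves
Eq.~(\ref{eq-lower}).

\section{The challenges revisited}
\label{sec-challenges}

Three obstacles to Eq.~(\ref{eq-gbb}) were identified in
Ref.~\cite{Bou04}.  In this section we explain what becomes of each.

\subsection{Casimir problem}

A cavity can have negative energy if its walls are left out of the
account.  Our $H$ is the full Hamiltonian, and our exterior must
resemble the vacuum.  Any walls are therefore part of the state and are
included in $M$.  Bekenstein's demand for complete
systems~\cite{Bek82} is met without a model of the walls.

\subsection{Species problem}

Take a state orthogonal to the vacuum, of energy at most $M$, whose
exterior is within trace distance $\delta$ of the vacuum.  In a theory
consisting of $Q$ decoupled copies, it can be placed in any one copy.
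This gives $Q$ orthogonal states, all with the same $\delta$, for
arbitrarily large $Q$.  Thus a bound that tests each state only from
the outside, with a fixed tolerance, is false.  This is the objection
of Ref.~\cite{MarRoi04}.

These states do not contradict Eq.~(\ref{eq-main}).  By
Eq.~(\ref{eq-converse}), their fidelity falls as a power of $Q$.  By
Eq.~(\ref{eq-classical}), if $\delta$ is small, no measurement in the
slab can reliably determine which species is present.  The physical
mechanism is the one found by Marolf, Minic and Ross~\cite{MMR04}: with
enough species, vacuum fluctuations mimic the excitation.  It is
visible in Eq.~(\ref{eq-many}), where $\N q$ plays the role of the
expected number of spurious quanta.

There is nevertheless a version of the bound that refers only to the
exterior, provided the tolerance is exponentially small.  Suppose that
{\em every\/} unit vector in a subspace of energy at most $M$ is within
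trace distance $\delta$ of the vacuum on $\Ext$.  Then
\begin{equation}
\delta\leq0.003\,e^{-\pi Ma}\quad\Longrightarrow\quad S\leq\pi Ma.
\label{eq-exterior}
\end{equation}
For otherwise we could choose a subspace of dimension $n=\lfloor
e^{\pi Ma}\rfloor+1$.  Its maximally entangled state with a register
can be written as
\begin{equation}
(n+1)\int d\psi\;|\psi\rangle\langle\psi|\otimes
|\bar\psi\rangle\langle\bar\psi|\;-\;
n\left(\frac{\bf 1}{n}\otimes\frac{\bf 1}{n}\right),
\end{equation}
where $d\psi$ is the uniform probability measure on unit vectors.  The
two states in this combination are separable, with maximally mixed
register.  On the exterior and the register, each is within $\delta$ of
the vacuum times a maximally mixed state.  Hence
$\sqrt F\geq1-(2n+1)\delta\geq1-5\,e^{\pi Ma}\delta\geq0.985$, so that
$F>0.97$, contrary to Eq.~(\ref{eq-main}).  A loss proportional to the
dimension in passing from single states to a register is familiar in
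quantum information theory~\cite{HayWin12}.

\subsection{Transverse problem}

In a thin cavity of transverse area ${\cal A}$, the number of low-lying
modes grows like ${\cal A}/a^2$, which suggests an unbounded
entropy~\cite{Bou04}.  Our slab has infinite area from the start, and
Sec.~\ref{sec-saturate} shows that transverse position is indeed a
source of entropy.  But the growth stops at $\pi Ma$.  Beyond that
point, further states can be added only at the expense of fidelity.
The effect that appeared to violate the bound is the one that allows
every theory to saturate it.

\section{Bound states and localized subspaces}
\label{sec-conclusions}

In this section we relate our results to the proposal of
Ref.~\cite{Bou04} and state their limits.

A bound state of zero momentum is spread over all of space, and it must
be placed in a wave packet before it can occupy a slab.  Consider $\N$
orthogonal packets, formed from bound states of rest mass at most $M_0$
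with momenta at most $p$.  If they are localized to width $a$ with
fidelity $0.97$, then Eq.~(\ref{eq-main}) gives
\begin{equation}
\log\N\leq\pi a\,(M_0^2+p^2)^{1/2}.
\end{equation}
For heavy systems, the right hand side approaches the expression
proposed in Ref.~\cite{Bou04}.  Massless particles, which violate the
bound written in terms of rest mass~\cite{MarRoi04}, are covered
through their kinetic energy.

The count need not be restricted to bound states.  It includes
scattering states and states of free fields, so interactions are not
needed to protect the bound.  It also covers compact regions: shrinking
the region shrinks $\Int$ and can only lower $F$.  For a ball of radius
$R$, we obtain Bekenstein's original inequality, $S\leq2\pi MR$.

We have not optimized the threshold $0.97$, and we have not determined
the coefficient of $(Ma)^{1/3}$.  Our saturating states need a very
large transverse extent, and we make no claim of saturation for a
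compact region in a fixed theory.  Unlike Eq.~(\ref{eq-hl}), our bound
requires a sharp energy cutoff rather than an expectation value.

To summarize, let $S_F(M,a)$ be the logarithm of the largest number of
orthogonal states with energy at most $M$ that are localized to width
$a$ with fidelity at least $F$, where $0.97\leq F<1$.  Under the
assumptions of Sec.~\ref{sec-define}, for all $M$ and $a$,
\begin{equation}
S_F(M,a)\leq\pi Ma.
\end{equation}
For $d\geq3$ and $M>m_0$, the ratio of the two sides tends to one as
$a\to\infty$.  If the lightest state is an isolated massive particle,
then for large $a$,
\begin{equation}
0.08\,(Ma)^{1/3}\;\leq\;\pi Ma-S_F(M,a)\;\leq\;C\,(Ma)^{1/3},
\end{equation}
where $C$ depends only on the theory, on $M$, and on $F$.

\end{document}
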